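\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Linear subspaces via Clifford multiplication]{Linear subspaces of the
intersection of two quadrics via Clifford multiplication}
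\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset\PP^{2g+1}$ be a smooth intersection of two quadrics and let $C$ be
its hyperelliptic curve. Li and Zhang attached vector bundles on $C$ to the
linear subspaces of $Y$ by projecting to the Kuznetsov component. We identify
each of these bundles with the part of a fixed Clifford module that is killed by
the subspace, and we deduce their main theorems by linear algebra. A count of
monomials proves stability for all genera and all dimensions at once. As an
application, every Fano scheme of linear subspaces of $Y$ embeds in a moduli
space of stable bundles on $C$, and its image is a Brill--Noether locus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider first a smooth intersection $Y$ of two quadrics in $\PP^5$. The families
of planes on the quadrics containing $Y$ are parametrized by a curve $C$ of genus
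$2$. By \cite{New68,NR69}, $Y$ is the moduli space of stable rank $2$ bundles on
$C$ with a fixed determinant of odd degree. The bundle attached to a point
$p\in Y$ comes from the Klein correspondence (see \cite[Section 4.1]{Hit21}). A
point of $C$ determines a four dimensional space of spinors, and the fibre of the
bundle is the plane killed by Clifford multiplication by $p$.

For $Y\subset\PP^{2g+1}$ the curve $C$ is hyperelliptic of genus $g$. Reid
\cite{Rei72} identified the variety of $(g-1)$-planes in $Y$ with the Jacobian of
$C$, and Desale and Ramanan \cite{DR76} identified the variety of $(g-2)$-planes
with a moduli space of rank $2$ bundles. Smaller subspaces correspond to
orthogonal and spin bundles \cite{Ram81,BHL25}. Bondal and Orlov \cite{BO95}
showed that the universal spinor bundle defines an embedding
$\Phi:D^b(C)\to D^b(Y)$. Li and Zhang \cite{LZ24} applied its left adjoint to
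linear subspaces of $Y$. They obtained vector bundles on $C$, recovered the
theorems of Reid and Desale--Ramanan, and for $g=3$ embedded $Y$ in a moduli
space of stable bundles of rank $4$.

The proofs in \cite{LZ24} use the splitting of spinor bundles on linear spaces,
iterated mutations, the classification of autoequivalences of $D^b(C)$ and
Grothendieck--Verdier duality. Stability is proved one rank at a time. Rank $4$
requires three cases, the variety of lines through a point, and a family of
elementary transformations. The purpose of this article is to show that the
description by Clifford multiplication holds for every $g$ and every linear
subspace, and that it makes all these tools unnecessary.

\subsection{Main Results}
Let $g\geq2$, let $\lambda_1,\dots,\lambda_{2g+2}\in\CC$ be distinct, and let
$Y\subset\PP^{2g+1}$ be defined by $q_1=\sum x_j^2$ and $q_2=\sum\lambda_jx_j^2$.
Let $\pi:C\to\PP^1$ be the double cover branched at the $\lambda_j$, with
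involution $\tau$. Let $S$ be a universal spinor bundle on $C\times Y$, let
$\Phi$ be the Fourier--Mukai functor with kernel $S$, and let $\Phi^*$ be its
left adjoint. For a linear subspace $V\subset Y$ of dimension $l$ put
\[
\cF_{m,V}=\Phi^*(\oh_V(m))[-m-2],\qquad 2g-3-l\leq m\leq 2g-3 .
\]
Whenever this symbol appears, $m$ is understood to lie in this range. The first
result is \cite[Theorem 1.1]{LZ24}.

\begin{theorem}[Section \ref{sub_hom}]\label{thm_first}
Let $V\subset Y$ be a linear subspace of dimension $l$.
\begin{enumerate}
\item $\cF_{m,V}$ is a vector bundle of rank $2^{g-1-l}$.
\item There is a line bundle $\cL$ of degree $-1$, independent of $V$ and $m$,
such that $\cF_{m+1,V}\cong\tau^*\cF_{m,V}\otimes\cL$. Hence
$\deg\cF_{m,V}-\deg\cF_{m+1,V}=2^{g-1-l}$.
\item Every hyperplane $L\subset V$ gives a non-split exact sequence
\[
0\to\cF_{m,V}\to\cF_{m,L}\to\cF_{m-1,V}\to0 .
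\]
\item Any two linear subspaces satisfy
$\Hom(\oh_{V_1},\oh_{V_2})\cong\Hom(\cF_{m,V_1},\cF_{m,V_2})$. This space is
nonzero exactly when $V_2\subseteq V_1$, so $\cF_{m,V}$ determines $V$.
\end{enumerate}
\end{theorem}

Write $\cH_l$ for the Hilbert scheme of $l$-planes in $Y$. Write $U^s_C(n,d)$ and
$SU^s_C(n,h)$ for the moduli spaces of stable bundles of rank $n$ with degree $d$,
respectively with determinant $h$.

\begin{theorem}[Section \ref{sub_embed}]\label{thm_second}
Let $0\leq l\leq g-1$ and $2g-3-l\leq m\leq 2g-3$.
\begin{enumerate}
\item The bundles $\cF_{m,V}$ with $\dim V=l$ are stable, they have the same
degree $d_{m,l}$, and $V\mapsto\cF_{m,V}$ defines a closed embedding
$\alpha^l_m:\cH_l\to U^s_C(2^{g-1-l},d_{m,l})$. For $l=g-1$ it is an isomorphism
onto $\Pic^{d_{m,g-1}}(C)$.
\item For $l\leq g-2$ they have the same determinant $h_{m,l}$, and $\alpha^l_m$
embeds $\cH_l$ in $SU^s_C(2^{g-1-l},h_{m,l})$. For $l=g-2$ the degree is odd and
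this embedding is an isomorphism.
\item For $g=3$ the map $p\mapsto\cF_{3,p}$ is a closed embedding
$Y\to SU^s_C(4,h_{3,0})$, and $\deg h_{3,0}$ is divisible by $4$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{LZ24}, where stability is proved for $l\geq g-2$
and for $(g,l)=(3,0)$, and is a hypothesis otherwise. Question 4.1 of
\cite{LZ24} asks whether stability always holds, and which Brill--Noether
condition describes the image of $\alpha^l_m$. Theorem \ref{thm_second} answers
the first part and Theorem \ref{thm_BN} the second. We know of no earlier answer.

The proof has three steps. First, $\cF_{m,V}$ is the subbundle killed by $V$ in a
bundle that does not depend on $V$ (Proposition \ref{prop_projection}). Second,
the maps from this subbundle to the Clifford module have a basis of monomials
(Lemma \ref{lem_hom}). Third, a subsheaf of $\cF_{m,V}$ singles out a simplicial
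complex of monomials (Lemma \ref{lem_count}). Stability then follows because a
vertex of a simplicial complex lies in at most half of the faces.

\subsection{Organization of the article}
Section \ref{sec_linear} carries out the first two steps, proves Theorem
\ref{thm_first} and computes determinants. Section \ref{sec_stable} proves
stability and Theorem \ref{thm_second}. Section \ref{sec_BN}, which is not needed
for these theorems, gives the Brill--Noether condition.

\subsection{Acknowledgements of earlier work}
The bundles $\cF_{m,V}$ and the statements quoted from \cite{LZ24} are due to Li
and Zhang; no result of that paper is used below. The study of $Y$ through the
Clifford algebra of the pencil goes back to \cite{Kap89,BO95,Kuz08}, and Clifford
modules attached to isotropic subspaces are studied in \cite{Add11}. The closest
work in method is that of Eisenbud and Schreyer \cite[Section 4]{ES25}; see also
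\cite{JLM26}. For subspaces of maximal dimension they obtain a splitting like the
one in Lemma \ref{lem_hom}, and they explain Reid's theorem by Morita
equivalence. Lemmas \ref{lem_P}, \ref{lem_fano} and \ref{lem_cube} are known, and
we include their short proofs. The choice of monomials in Lemma \ref{lem_count}
is the usual one from Gr\"obner bases and algebraic shifting \cite{Kal02}.
Initial monomials have been used to prove stability of syzygy bundles
\cite{Coa09}.

\medskip
\noindent\textbf{Notations}: Schemes are of finite type over $\CC$. Let
$W=\CC^{2g+2}$, with standard basis $e_j$, so that $Y$ lies in the space $\PP(W)$
of lines in $W$. With coordinates $s,t$ on $\PP^1$ and $f_j=s-\lambda_jt$, the
pencil is the $\oh(1)$-valued quadratic form $q=\sum f_jx_j^2$ on
$W\otimes\oh_{\PP^1}$. Put $H=\pi^*\oh(1)$ and $\mu=\deg/\rk$. We omit pullbacks
along projections of products. We use the following standard facts.

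(a) The spinor bundles of a smooth quadric are the kernels of Clifford
multiplication by its points on the (half-)spin representations. The operation
$E\mapsto E^\vee(-1)$ permutes them \cite[Theorem 2.8]{Ott88}. For a cone in the
pencil one pulls back the spinor bundle of its base. The curve $C$ is the fine
moduli space of the restrictions of these bundles to $Y$, the map $\pi$ records
the quadric, and $S$ is by definition a universal family \cite[Section 2]{BO95}.

(b) $\Phi^*(E)=Rp_{C*}(S^\vee\otimes E\otimes\omega_Y)[2g-1]$, where
$\omega_Y=\oh_Y(2-2g)$ \cite[Proposition 5.9]{Huy06}.

(c) By Tsen's theorem, every Azumaya algebra on $C$ is the endomorphism algebra
of a vector bundle, and every quadratic form in at least three variables over
$\CC(\PP^1)$ has a nontrivial zero.

(d) Tangent vectors to $U^s_C(n,d)$ are first order deformations of bundles. For
$\deg h$ odd, $SU^s_C(2,h)=SU_C(2,h)$ is an integral variety of dimension $3g-3$
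(see \cite{LP97}).

\section{Linear subspaces and Clifford modules}\label{sec_linear}

In this section we construct a Clifford module on $C$ and find all the bundles
$\cF_{m,V}$ inside it.

\subsection{The Clifford module of the pencil}
Let $\cB=\bigoplus_{n\in\ZZ}\cB_n$ be the graded Clifford algebra of $q$. This
sheaf of algebras on $\PP^1$ contains $\bigoplus_{a\in\ZZ}\oh(a)$ as a central
subalgebra, with $\oh(a)$ in degree $2a$. It is generated over this subalgebra by
$W$ in degree $1$, with relations $w^2=q(w)$. For any basis $v_1,\dots,v_{2g+2}$
of $W$, let $v_I$ be the product of the $v_a$, $a\in I$, in increasing order. As
in every Clifford algebra these monomials form a basis:
\begin{equation}\label{eq_basis}
\cB_n=\bigoplus_{|I|\equiv n\ (\mathrm{mod}\ 2)}
\oh\bigl(\tfrac{n-|I|}{2}\bigr)\,v_I .
\end{equation}

\begin{lemma}[{cf.\ \cite[Proposition 3.13]{Kuz08}, \cite[Section 4]{ES25}}]
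\label{lem_P}
There are vector bundles $P_i$ $(i\in\ZZ)$ of rank $2^g$ on $C$, and a graded
left action of $\cB$ on $\bigoplus\pi_*P_i$ by $\oh_C$-linear maps, with the
following properties.
\begin{enumerate}
\item The action gives isomorphisms $\cB_n\cong\pi_*\sHom(P_i,P_{i+n})$.
\item For some line bundle $\cL$ of degree $-1$ there are isomorphisms
$P_i\cong\tau^*P_{i+1}\otimes\cL$ which commute with the action.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $z=e_1\cdots e_{2g+2}$ anticommutes with $W$, and
$z^2=\pm\prod f_j$. So $\oh\oplus\oh(-g-1)z$ is a central subalgebra of $\cB_0$
isomorphic to $\pi_*\oh_C$, and its sections $\varphi$ satisfy
\begin{equation}\label{eq_tau}
\varphi\, b=b\,\tau^*(\varphi)\qquad(b\in\cB_1).
\end{equation}
Fix $j$ and work on the open set where $f_a\neq0$ for all $a\neq j$; these open
sets cover $\PP^1$. There the $e_a$ with $a\neq j$ span a nondegenerate form of
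rank $2g+1$, whose even Clifford algebra $\mathcal A$ has matrix algebras of size
$2^g$ as fibres. Moreover $\cB_0=\mathcal A\otimes\pi_*\oh_C$, because for
$j\notin I$ the product $e_Iz$ is a unit times the complementary monomial. Thus
$\cB_0$ is the direct image of an Azumaya algebra on $C$. By (c) we have
$\cB_0=\pi_*\sEnd(P_0)$ with $P_0$ of rank $2^g$.

Define $P_i$ by $\pi_*P_i=\cB_i\otimes_{\cB_0}\pi_*P_0$, with $\oh_C$ acting on
the second factor. Near any point of $\PP^1$ some $e_j$ is invertible. Its powers
identify $\cB_n$ with $\cB_0$ and $P_i$ with $P_0$, and this reduces (1) to the
case $i=n=0$.

By \eqref{eq_tau}, the left action of $\cB_0$ makes $\tau^*P_1$ a module over the
$\oh_C$-algebra $\sEnd(P_0)$. It has the same rank as $P_0$, so by Morita
equivalence it is $P_0\otimes\cL^{-1}$ for a line bundle $\cL$. Applying
$\cB_i\otimes_{\cB_0}-$ gives the isomorphisms in (2). Finally
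$P_2=P_0\otimes H$, so $-2\deg\cL=\mu(P_2)-\mu(P_0)=2$.
\end{proof}

\begin{definition}
Let $B$ be a scheme. A subbundle $U\subset W\otimes\oh$ on $\PP^1\times B$ is
\emph{isotropic} if $q|_U=0$. For such $U$ we define a sheaf on $C\times B$ by
\[
K_i(U)=\ker\bigl(P_i\to P_{i+1}\otimes\pi^*U^\vee\bigr)=\{\xi\in P_i: U\xi=0\}.
\]
\end{definition}

The main case is that of an \emph{isotropic subspace}: $B$ is a point and
$U\subset W$ is constant, so that $\PP(U)\subset Y$. We allow $U=0$, for which
$K_i(0)=P_i$. Sections of an isotropic subbundle anticommute and have square zero
in $\cB$.

\begin{lemma}\label{lem_K}
Let $U$ be an isotropic subbundle of rank $r$.
\begin{enumerate}
\item Locally on $\PP^1\times B$ there is $\rho\in\cB_0$ with $U\rho=0$ and
$1-\rho\in\cB U$. Hence $K_i(U)$ is a subbundle of $P_i$, and its formation
commutes with base change and with passing to fibres.
\item $K_i(U)\cong\tau^*K_{i+1}(U)\otimes\cL$.
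\item If $U'\subset U$ is a subbundle of corank one, multiplication gives an
exact sequence
\[
0\to K_i(U)\to K_i(U')\to K_{i+1}(U)\otimes\pi^*(U/U')^\vee\to0 .
\]
\item $K_i(U)$ has rank $2^{g-r}$. If $U$ is an isotropic subspace, then
$\mu(K_i(U))=\mu(P_0)+i-\frac r2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $q$ degenerates only at the points $\lambda_j$, where its radical is
spanned by $e_j$. No fibre of $U$ over $\lambda_j$ contains $e_j$. Indeed, if a
local section $\sum y_ae_a$ of $U|_{\PP^1\times\{b\}}$ took the value $e_j$
there, then $\sum f_ay_a^2$ would have a simple zero at $\lambda_j$, whereas it
vanishes identically. So the polar map $W\otimes\oh(-1)\to U^\vee$ is surjective.
Given a local basis $u_1,\dots,u_r$ of $U$, we can therefore choose local
sections $u_1^*,\dots,u_r^*$ of $W\otimes\oh(-1)\subset\cB_{-1}$ with
\[
u_au_c^*+u_c^*u_a=\delta_{ac}.
\]

(1) Put $\rho=u_1\cdots u_r\,u_r^*\cdots u_1^*$. Clearly $U\rho=0$. Replace
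$u_ru_r^*$ by $1-u_r^*u_r$ and move $u_r$ to the right end. This shows that
$\rho\equiv u_1\cdots u_{r-1}u_{r-1}^*\cdots u_1^*$ modulo $\cB U$, and by
repetition $\rho\equiv1$. The two properties imply that $\rho$ acts on $P_i$ as a
projector onto $K_i(U)$, and they are preserved by any pullback.

(2) This follows from Lemma \ref{lem_P}(2).

(3) Choose the basis so that $u_1,\dots,u_{r-1}$ span $U'$. Multiplication by
$u_r$ maps $K_i(U')$ to $K_{i+1}(U)$, with kernel $K_i(U)$. If
$\xi\in K_{i+1}(U)$, then $u_r^*\xi\in K_i(U')$ and $u_ru_r^*\xi=\xi$.

(4) By (2), the outer terms in (3) have equal rank, and for subspaces their
slopes differ by $1$. So each step from $U'$ to $U$ halves the rank, and for
subspaces it lowers the slope by $\frac12$. The induction starts from
$K_i(0)=P_i$, of slope $\mu(P_0)+i$.
\end{proof}

\subsection{The projection of a linear subspace as a kernel}
Take $B=Y$ and the tautological line bundle $\oh_Y(-1)\subset W\otimes\oh$, and
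put $T_i=K_i(\oh_Y(-1))$. In this subsection twists refer to $\oh_Y(1)$. Lemma
\ref{lem_K}(3) gives exact sequences of bundles on $C\times Y$:
\begin{equation}\label{eq_T}
0\to T_i\to P_i\boxtimes\oh_Y\to T_{i+1}(1)\to0 .
\end{equation}

We compare $T_0$ with $S$. Let $x\in C$. If $x$ lies over $\lambda_j$, then $z$
acts by zero on the fibres at $x$, and hence so does $e_j$. Thus for every $x$
the space $(P_0\oplus P_1)|_x$ is a $\ZZ/2$-graded module over the Clifford
algebra of $q_{\pi(x)}$ modulo its radical. Its two halves have dimension $2^g$,
so they are (half-)spin representations. By (a), $T_0^\vee(-1)$ is a family of
spinor bundles. Its classifying map $\sigma:C\to C$ satisfies $\pi\sigma=\pi$, so
it is the identity or $\tau$. Lemma \ref{lem_P} remains true if all $P_i$ are
pulled back by $\sigma$ and twisted by one line bundle. We may and do therefore
assume that
\begin{equation}\label{eq_S}
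S^\vee(-1)\cong T_0 .
\end{equation}

\begin{proposition}\label{prop_projection}
For a linear subspace $V=\PP(U)\subset Y$ we have
$\cF_{m,V}\cong K_{2g-3-m}(U)$.
\end{proposition}

\begin{proof}
Put $l=\dim V$ and $k=2g-3-m$, so that $0\leq k\leq l$. Restrict the $T_i$ to
$C\times V$ and let $p:C\times V\to C$ be the projection. By (b) and
\eqref{eq_S} we have $\cF_{m,V}=Rp_*(T_0(-k))[k]$. For $1\leq j\leq l$ the sheaf
$\oh_V(-j)$ has no cohomology, so \eqref{eq_T} gives
$Rp_*(T_i(-j))[1]\cong Rp_*(T_{i+1}(1-j))$. Iterating,
\[
Rp_*(T_{k-j}(-j))[j]\cong Rp_*T_k\qquad(0\leq j\leq l).
\]
The case $j=k$ says that $\cF_{m,V}\cong Rp_*T_k$. The case $j=l$ shows that
$Rp_*T_k$ vanishes in positive degrees, since the fibres of $p$ have dimension
$l$. Hence
\[
\cF_{m,V}\cong p_*T_k
=\ker\bigl(P_k\to P_{k+1}\otimes H^0(\oh_V(1))\bigr)=K_k(U).\qedhere
\]
\end{proof}

These isomorphisms are compatible with restriction to a smaller subspace. So for
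$V_2\subset V_1$ the functor sends $\oh_{V_1}\to\oh_{V_2}$ to the inclusion
$K_k(U_1)\subset K_k(U_2)$.

\subsection{Morphisms between the vector bundles}\label{sub_hom}
To treat points and tangent vectors together, let $D$ be either $\CC$ or
$\CC[\varepsilon]/(\varepsilon^2)$, and take $B=\operatorname{Spec}D$.

\begin{lemma}\label{lem_hom}
Let $U\subset W\otimes D$ be a direct summand on which $q_1$ and $q_2$ vanish,
and let $v_1,\dots,v_N$ be a basis of a complement. Let $\iota:K_i(U)\to P_i$ be
the inclusion. Then
\[
\pi_*\sHom(K_i(U),P_{i+n})=\cB_n/\cB_{n-1}U
=\bigoplus_{\substack{I\subseteq\{1,\dots,N\}\\ |I|\equiv n\ (\mathrm{mod}\ 2)}}
\oh\bigl(\tfrac{n-|I|}{2}\bigr)\,v_I\iota .
\]
In particular $\Hom(K_i(U),P_i)=D\iota$ and
$U=\{w\in W\otimes D: wK_i(U)=0\}$.
\end{lemma}

\begin{proof}
As $K_i(U)$ is a subbundle and $\pi$ is finite, Lemma \ref{lem_P}(1) shows that
$b\mapsto b\iota$ maps $\cB_n$ onto the sheaf on the left. The kernel contains
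$\cB_{n-1}U$. Conversely, if $b\iota=0$, then $b\rho=0$, and so
$b=b(1-\rho)\in\cB_{n-1}U$. This proves the first equality.

Now apply \eqref{eq_basis} to the basis $v_1,\dots,v_N,u_1,\dots,u_r$, where the
$u_a$ form a basis of $U$. Since the $u_a$ generate an exterior algebra, $\cB U$
is spanned by the monomials $v_Iu_J$ with $J\neq\emptyset$. This proves the
second equality. Taking global sections for $n=0$ and $n=1$ gives
$\Hom(K_i(U),P_i)=D\iota$ and $\Hom(K_i(U),P_{i+1})=(W\otimes D)/U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_first}]
Put $k=2g-3-m$. By Proposition \ref{prop_projection}, statements (1), (2) and the
exact sequence in (3) are parts (4), (2) and (3) of Lemma \ref{lem_K}.

For (4), write $V_a=\PP(U_a)$. By Lemma \ref{lem_hom}, every map
$K_k(U_1)\to K_k(U_2)\subset P_k$ is a multiple of the inclusion of $K_k(U_1)$ in
$P_k$. A nonzero multiple lands in $K_k(U_2)$ if and only if $U_2$ kills
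$K_k(U_1)$, which by the same lemma means $U_2\subseteq U_1$. So the space of
maps is $\CC$ if $V_2\subseteq V_1$ and $0$ otherwise, and the same holds for
$\Hom(\oh_{V_1},\oh_{V_2})$. In particular $\cF_{m,L}$ is simple, so the sequence
in (3) does not split.
\end{proof}

\subsection{The determinant of the vector bundles}

\begin{proposition}\label{prop_det}
For isotropic subspaces $U$ of a given dimension $r\leq g-1$, the line bundle
$\det K_i(U)$ does not depend on $U$.
\end{proposition}

\begin{proof}
Write $W=U\oplus W'$. Over $\CC(\PP^1)$, the vectors of $W'$ orthogonal to $U$
form a space of dimension at least $2g+2-2r\geq4$. By (c) it contains an
isotropic line, which extends to a line subbundle $\oh(-a)\subset W'\otimes\oh$.
Then $\widetilde U=(U\otimes\oh)\oplus\oh(-a)$ is an isotropic subbundle. Put
$E=K_{i+1}(\widetilde U)$, of rank $n=2^{g-r-1}$. Lemma \ref{lem_K} gives
\[
0\to\tau^*E\otimes\cL\to K_i(U)\to E\otimes H^a\to0 .
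\]
Since $\oh(x+\tau x)\cong H$ for all $x\in C$, we have
$\det E\otimes\tau^*\det E\cong H^{\deg E}$. Hence
$\det K_i(U)\cong\cL^n\otimes H^c$ for some integer $c$. This integer is
determined by $\deg K_i(U)$, which is independent of $U$ by Lemma \ref{lem_K}(4).
\end{proof}

\section{Stability and the induced morphisms}\label{sec_stable}

\subsection{Stability by counting monomials}
By a \emph{simplicial complex} on $\{1,\dots,N\}$ we mean a nonempty family
$\Delta$ of subsets that is closed under taking subsets. In particular
$\emptyset\in\Delta$. We write
$\operatorname{av}(\Delta)=\frac1{|\Delta|}\sum_{I\in\Delta}|I|$ for the average
size of its members.

\begin{lemma}\label{lem_count}
Let $U$ be an isotropic subspace of dimension $r\geq0$. Put $K=K_i(U)$ and
$N=2g+2-r$. For every nonzero subsheaf $G\subseteq K$ there is a simplicial
complex $\Delta$ on $\{1,\dots,N\}$ such that
\[
|\Delta|=2^N\,\frac{\rk G}{\rk K}\qquad\text{and}\qquad
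\mu(K)-\mu(G)\geq\frac N2-\operatorname{av}(\Delta).
\]
\end{lemma}

\begin{proof}
Consider the vector bundle
$M=\pi_*\sHom(G,P_i)\oplus\pi_*\sHom(G,P_{i+1})$ on $\PP^1$. Its rank is
$2^{g+2}\rk G=2^N\rk G/\rk K$. By Riemann--Roch, $2\mu(\pi_*E)=\mu(E)-g-1$ for
every bundle $E$ on $C$. With Lemma \ref{lem_K}(4) this gives
\begin{equation}\label{eq_slope}
2\mu(M)=\mu(P_i)+\tfrac12-\mu(G)-g-1=\mu(K)-\mu(G)-\tfrac{N-1}2 .
\end{equation}

Trivialize $\oh(1)$ at the generic point of $\PP^1$. The generic fibre of $M$ is
then a left module over the usual Clifford algebra of $q$ over $\CC(\PP^1)$. It
is a quotient of the corresponding module for $K$. By Lemma \ref{lem_hom} it is
therefore spanned by the elements $v_I\iota$, $I\subseteq\{1,\dots,N\}$, where
now $\iota$ is the inclusion of $G$ in $P_i$. Order the subsets $I$ by the value
of $\sum_{a\in I}2^a$, and let
\[
\Delta=\{I: v_I\iota\text{ is not a $\CC(\PP^1)$-linear combination of the }
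v_J\iota\text{ with }J<I\}.
\]
The $v_I\iota$ with $I\in\Delta$ form a basis of the generic fibre, so
$|\Delta|=\rk M$.

To see that $\Delta$ is a simplicial complex, let $I\notin\Delta$ and
$a\notin I$. Multiply a relation $v_I\iota=\sum_{J<I}c_Jv_J\iota$ on the left by
$v_a$. By the Clifford relations, $v_av_I$ is $\pm v_{I\cup\{a\}}$ plus a
combination of monomials indexed by proper subsets of $I\cup\{a\}$. Each $v_av_J$
is a combination of monomials indexed by subsets of $J\cup\{a\}$. All these
subsets precede $I\cup\{a\}$. Hence $I\cup\{a\}\notin\Delta$, as required.

The basis gives an injection of bundles of equal rank
\begin{equation}\label{eq_inj}
\bigoplus_{I\in\Delta}\oh\bigl(-\lfloor|I|/2\rfloor\bigr)\,v_I\iota
\hookrightarrow M .
\end{equation}
The sets of even size go to the first summand of $M$ and those of odd size to the
second. The two summands have the same rank, so exactly half of the members of
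$\Delta$ have odd size. Comparing degrees in \eqref{eq_inj} yields
$2\mu(M)\geq\frac12-\operatorname{av}(\Delta)$, and \eqref{eq_slope} finishes the
proof.
\end{proof}

\begin{proposition}\label{prop_stable}
For every isotropic subspace $U$ the bundle $K_i(U)$ is stable.
\end{proposition}

\begin{proof}
Let $G\subset K=K_i(U)$ with $0<\rk G<\rk K$, and take $\Delta$ as in Lemma
\ref{lem_count}. For each $a$, the map $I\mapsto I\setminus\{a\}$ injects the
members of $\Delta$ that contain $a$ into those that do not. So $a$ lies in at
most half of the members, and summing over $a$ gives
$\operatorname{av}(\Delta)\leq N/2$. If equality held, all these injections would
be bijective. Then $\Delta$ would be closed under adding elements and would
contain every subset, contrary to $|\Delta|<2^N$. Hence $\mu(G)<\mu(K)$.
\end{proof}

\subsection{The closed embeddings}\label{sub_embed}

\begin{lemma}[{\cite[Theorem 2.6]{Rei72}}]\label{lem_fano}
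For $0\leq l\leq g-1$ the scheme $\cH_l$ is nonempty and smooth of dimension
$(l+1)(2g-1-2l)$.
\end{lemma}

\begin{proof}
Choose $c_j$ with $c_j^2=\prod_{a\neq j}(\lambda_j-\lambda_a)^{-1}$. By Lagrange
interpolation, $\sum_jc_j^2\lambda_j^n=0$ for $0\leq n\leq2g$. So the vectors
$(c_j\lambda_j^n)_j$ with $0\leq n\leq l$ span an isotropic subspace of dimension
$r=l+1$.

In the Grassmannian, $\cH_l$ is cut out locally by the $r(r+1)$ equations
$q_1|_U=q_2|_U=0$. A linear relation among their differentials at $U$ is a pair
of symmetric matrices $A_1,A_2\in S^2U\subset W\otimes W$ with
$A_1+A_2\Lambda=0$, where $\Lambda=\operatorname{diag}(\lambda_j)$. Then
$A_2\Lambda$ is symmetric, so $A_2$ commutes with $\Lambda$ and is diagonal. Its
columns lie in $U$, which contains no $e_j$. Thus $A_2=A_1=0$, and $\cH_l$ is
smooth of dimension $r(2g+2-r)-r(r+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_second}]
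Put $k=2g-3-m$ and let $\mathcal U$ be the tautological subbundle on $\cH_l$. By
Lemma \ref{lem_K} and Propositions \ref{prop_projection} and \ref{prop_stable},
$K_k(\mathcal U)$ is a family of stable bundles of constant degree whose member
at $V$ is $\cF_{m,V}$. It defines the morphism $\alpha^l_m$.

Let $U_1,U_2$ be $D$-valued points of $\cH_l$, with $D=\CC$ or
$\CC[\varepsilon]/(\varepsilon^2)$, such that $K_k(U_1)\cong K_k(U_2)$. By Lemma
\ref{lem_hom}, the composite $K_k(U_1)\cong K_k(U_2)\subset P_k$ is $c\iota$ for
some $c\in D$. It is nonzero on the closed fibre, so $c$ is a unit. Thus
$K_k(U_1)=K_k(U_2)$ inside $P_k$, and the same lemma gives $U_1=U_2$. So
$\alpha^l_m$ is injective on closed points and on tangent vectors. As $\cH_l$ is
projective, $\alpha^l_m$ is a closed embedding. For $l\leq g-2$ it factors
through $SU^s_C(2^{g-1-l},h_{m,l})$, by Proposition \ref{prop_det} and because
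$\cH_l$ is reduced.

By Lemma \ref{lem_K}(4),
\[
d_{m,l}=2^{g-1-l}\Bigl(\delta+k+\frac{g-1-l}2\Bigr),
\qquad\text{where }\delta=\mu(P_0)-\frac g2 .
\]
The number $\delta$ is an integer, being the degree of the line bundle $K_0(U)$
for an isotropic subspace $U$ of dimension $g$. Hence $d_{m,g-2}$ is odd and
$d_{m,g-3}$ is divisible by $4$. Since $\cH_0=Y$, this proves (3).

Finally, Lemma \ref{lem_fano} gives $\dim\cH_{g-1}=g$ and $\dim\cH_{g-2}=3g-3$.
These are the dimensions of the integral varieties $\Pic^{d_{m,g-1}}(C)$ and
$SU^s_C(2,h_{m,g-2})$. So in these two cases the closed embedding is an
isomorphism.
\end{proof}

\section{A further consequence: the Brill--Noether condition}\label{sec_BN}

Proposition \ref{prop_stable} used only the crudest bound on
$\operatorname{av}(\Delta)$. The sharp bound, a case of the edge-isoperimetric
inequality for the cube \cite{Har64,Har76}, determines the image of $\alpha^l_m$.

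\begin{lemma}\label{lem_cube}
A simplicial complex $\Delta$ on $\{1,\dots,N\}$ satisfies
$\operatorname{av}(\Delta)\leq\frac12\log_2|\Delta|$. If equality holds, then
$\Delta$ consists of all subsets of some set.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being clear. Let $\Delta_0$ consist of
the members not containing $N$, and let
$\Delta_1=\{I\in\Delta_0:I\cup\{N\}\in\Delta\}$. We may assume that $\Delta_1$ is
nonempty, so that $x=|\Delta_1|/|\Delta|$ lies in $(0,\frac12]$. With
$\eta(x)=-x\log_2x-(1-x)\log_2(1-x)$, the induction hypothesis gives
\[
\operatorname{av}(\Delta)
=(1-x)\operatorname{av}(\Delta_0)+x\bigl(\operatorname{av}(\Delta_1)+1\bigr)
\leq\tfrac12\bigl(\log_2|\Delta|-\eta(x)+2x\bigr).
\]
By strict concavity, $\eta(x)\geq2x$ on $(0,\frac12]$, with equality only at
$x=\frac12$. This proves the bound. In case of equality $\Delta_1=\Delta_0$, and
by induction $\Delta_0$ consists of all subsets of some set. Then so does
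$\Delta$.
\end{proof}

\begin{theorem}\label{thm_BN}
A semistable bundle $F$ on $C$ of rank $2^{g-1-l}$ and degree $d_{m,l}$ is
isomorphic to $\cF_{m,V}$ for some $l$-plane $V\subset Y$ if and only if
$\Hom(F,P_{2g-3-m})\neq0$. In particular, as sets,
\[
\alpha^l_m(\cH_l)
=\bigl\{F\in U^s_C(2^{g-1-l},d_{m,l}):\Hom(F,P_{2g-3-m})\neq0\bigr\}.
\]
\end{theorem}

\begin{proof}
Put $k=2g-3-m$ and $r=l+1$. The condition is necessary by Proposition
\ref{prop_projection}. Conversely, let $G$ be the image of a nonzero map
$F\to P_k$. Apply Lemma \ref{lem_count} to $G\subseteq K_k(0)=P_k$. Here $N=2g+2$
and $|\Delta|=2^{g+2}\rk G\leq2^{2g+2-r}$. By the semistability of $F$ and Lemma
\ref{lem_cube},
\[
\frac r2=\mu(P_k)-\mu(F)\geq\mu(P_k)-\mu(G)\geq g+1-\operatorname{av}(\Delta)
\geq g+1-\frac12\log_2|\Delta|\geq\frac r2 .
\]
So equality holds throughout. It follows that $\rk G=\rk F$, whence $G\cong F$;
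that $\Delta$ consists of all subsets of a set with $2g+2-r$ elements; and that
\eqref{eq_inj} is an isomorphism. Taking global sections of its odd part gives
$\dim\Hom(G,P_{k+1})=2g+2-r$. The kernel of $W\to\Hom(G,P_{k+1})$ therefore
contains a subspace $U$ of dimension $r$. For $u\in U$ the section $q(u)=u^2$
kills $G$, so it is zero. Thus $U$ is isotropic and $G\subseteq K_k(U)$. These
two bundles have the same rank and degree, so they are equal.
\end{proof}

\end{document}
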